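\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\mad}{mad}

\title{Discharging with reducible trees: application to list 2-distance coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
La and Valicov proved, with computer assistance, that subcubic planar graphs of girth at least 8 are 2-distance 6-colorable. We prove that every subcubic graph of girth at least 7 and maximum average degree less than $\frac83$ is 2-distance 6-choosable. This extends their theorem to list coloring and to non-planar graphs. The proof does not use a computer.
\end{abstract}

A proof by discharging shows that a minimal counterexample avoids certain \emph{reducible configurations}, and then that every sparse graph contains one of them. The configurations usually have bounded size, and their number grows quickly as the graphs get denser. In this paper we use instead a few families of trees of arbitrary size, all reduced by one elimination procedure.

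A \emph{2-distance coloring} gives distinct colors to any two vertices at distance at most 2. We write $\chi^2(G)$ and $\chi^2_\ell(G)$ for the corresponding chromatic and list chromatic numbers, and $\mad(G)$ for the largest average degree of a subgraph of $G$. Thomassen~\cite{T} and Hartke, Jahanbekam and Thomas~\cite{HJT} confirmed the conjecture of Wegner~\cite{W} that $\chi^2(G)\le 7$ for subcubic planar graphs. See~\cite{C} for a survey. For six colors, Dvo\v{r}\'ak, \v{S}krekovski and Tancer~\cite{DST} showed that $\mad(G)<\frac52$ suffices, and this was improved as follows.

\begin{theorem}[Cranston and Kim~\cite{CK}; see also Havet~\cite{H}]\label{thm:ck}
Let $G$ be a subcubic graph with girth at least 7 and $\mad(G)<\frac{18}{7}$. Then $\chi^2_\ell(G)\le 6$.
\end{theorem}

Theorem~\ref{thm:ck} covers planar graphs of girth at least 9. Kim and Luo~\cite{KL} extended this planar statement by allowing triangles, and Kim, Lian and Luo~\cite{KLL} obtained the Alon--Tarsi version. These results still exclude 8-cycles. Girth 8 was reached only for ordinary coloring.

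\begin{theorem}[La and Valicov~\cite{LV}]\label{thm:lv}
Let $G$ be a planar subcubic graph with girth at least 8. Then $\chi^2(G)\le 6$.
\end{theorem}

La and Valicov point out that their argument depends on all vertices sharing the same six colors. They also raise the possibility of an extension to graphs with $\mad<\frac83$. We strengthen both theorems.

\begin{theorem}\label{thm:main}
Let $G$ be a subcubic graph with girth at least 7 and $\mad(G)<\frac83$. Then $\chi^2_\ell(G)\le 6$.
\end{theorem}

\begin{corollary}\label{cor}
Let $G$ be a planar subcubic graph with girth at least 8. Then $\chi^2_\ell(G)\le 6$. The same holds for girth 7 if no 7-cycle shares an edge with another cycle of length at most 9.
\end{corollary}

The proof studies the subgraph induced by the 3-vertices of a minimal counterexample. If this subgraph had a cycle in each component, the average degree would be at least $\frac83$. We show that its only tree components are single vertices, and that the other components have enough charge to pay for these. Section~\ref{sec:useful} gives the coloring tools, Section~\ref{sec:structure} the reducible configurations, and Section~\ref{sec:discharging} the discharging. Section~\ref{sec:discussion} derives Corollary~\ref{cor} and says what remains open.

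\paragraph{Notations:} A \emph{$d$-vertex} is a vertex of degree $d$, and a \emph{$d$-neighbor} is a neighbor of degree $d$. As in~\cite{LV}, a vertex \emph{sees} the vertices at distance 1 or 2 from it. The symbol $\sqcup$ denotes disjoint union. Colors are identified with real numbers that are linearly independent over $\mathbb{Q}$, and $\Sigma A$ is the sum of the elements of a set $A$.

\section{Useful observations and lemmata}\label{sec:useful}

The first lemma is a special case of the description of degree-choosable graphs~\cite{ERT}.

\begin{lemma}\label{lem:path}
Suppose that each vertex $w_i$ of a path $w_1\dots w_k$ has a list $A_i$ of size at least its degree. If the path has no proper coloring from these lists, then each $|A_i|$ equals the degree of $w_i$, and there are colors $q_1,\dots,q_{k-1}$ with $A_i=\{q_{i-1},q_i\}$, where $q_0$ and $q_k$ are omitted.
\end{lemma}
\begin{proof}
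If some list is larger than the degree, color greedily towards that vertex. Otherwise, for $k\ge2$, color $w_1$ with its only color $q_1$ and apply induction.
\end{proof}

\begin{lemma}\label{lem:k4}
Let $A_1,\dots,A_4$ be sets of size at least 3.
\begin{itemize}
\item[(a)] They have distinct representatives unless all four are the same 3-set.
\item[(b)] If they have distinct representatives, then for any $\alpha,\beta,\alpha',\beta'$ they have distinct representatives $x_i\in A_i$ with $(x_1,x_2)\ne(\alpha,\beta)$ and $(x_3,x_2)\ne(\alpha',\beta')$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is Hall's Theorem. For (b), if $A_1,A_3,A_4$ are not all the same 3-set, take $x_2\notin\{\beta,\beta'\}$ and apply Hall's Theorem. If they all equal a 3-set $R$, we can take $x_2\notin R$. At most four of the six permutations of $R$ have $x_1=\alpha$ or $x_3=\alpha'$.
\end{proof}

A \emph{system} consists of variables $x_v$, each ranging over a list $L(v)$ of six colors, and of constraints of two kinds.
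\begin{itemize}
\item A \emph{linear constraint} is an inequation $\sum a_vx_v\ne\lambda$ in which some $a_v$ is nonzero. We call $x_v\ne\gamma$ a \emph{token} on $v$, and $x_u\ne x_v$ the \emph{conflict} $uv$.
\item A \emph{tie} $(u,v;P)$, where $|P|=3$, requires that $x_u\notin P$ or $x_v\notin P$.
\end{itemize}
The \emph{load} of $v$ is the number of linear constraints in which $x_v$ occurs. We may always add tokens. We also use the following operations.
\begin{itemize}
\item[\textbf{(D)}] If $v$ has load at most 5 and is in no tie, \emph{delete} $v$ and its constraints.
\item[\textbf{(M)}] If $v$ has load 6 and is in no tie, write its constraints as $x_v\ne f_i$ for $1\le i\le 6$. If $\sum f_i$ is not constant, \emph{merge} $v$: replace $v$ and these constraints by $\sum f_i\ne\Sigma L(v)$.
\end{itemize}
For the next two operations, suppose that the constraints on $u$ are one tie $(u,v;P)$, the conflict $uv$, at most two tokens, and at most two further linear constraints.
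\begin{itemize}
\item[\textbf{(T1)}] Forbid $P$ at $v$ with three tokens, and remove $u$ and its constraints.
\item[\textbf{(T2)}] Suppose that each further constraint contains another variable. Choose $\alpha\in L(u)\setminus P$ satisfying the two tokens. Substitute $x_u=\alpha$ in the further constraints, and remove $u$ and its remaining constraints.
\end{itemize}

\begin{lemma}
If the system obtained by one of these operations has a solution, then so does the original system.
\end{lemma}
\begin{proof}
A linear constraint forbids at most one value of each of its variables, given the others. This settles (D) and (T1). In (M), if the six values $f_i$ cover $L(v)$, then their sum is $\Sigma L(v)$. In (T2), take $x_u=\alpha$ unless $x_v=\alpha$. In that case the tie already holds, and $u$ has load at most 5.
\end{proof}

Operation (M) is an elementary form of the coefficient extraction in the method of Alon and Tarsi~\cite{AT}.

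\section{Structural properties of a minimal counterexample}\label{sec:structure}

Let $G$ be a counterexample to Theorem~\ref{thm:main} with the fewest vertices, and let $L$ be an assignment of lists of size 6 from which it cannot be colored. A \emph{coloring} means a partial 2-distance $L$-coloring of $G$.

Suppose that each vertex of a nonempty set $S$ has at most one neighbor outside $S$. Then removing $S$ does not change which other vertices see each other, so by minimality $G$ has a coloring in which exactly $S$ is uncolored. We use this without comment. For example, a vertex of degree at most 1 sees at most three vertices, and each of two adjacent 2-vertices sees at most five. Hence $G$ has minimum degree at least 2, and no two 2-vertices are adjacent.

Let $H$ be the subgraph induced by the 3-vertices. A \emph{leaf} is a vertex of degree 1 in $H$. When a 3-vertex $a$ comes with a specified 2-neighbor, $N_a$ denotes the set formed by $a$ and its two other neighbors.

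\subsection{Claws and chains}

A \emph{claw} consists of an isolated vertex $c$ of $H$, its \emph{center}, and the neighbors $w_1,w_2,w_3$ of $c$. The other neighbor $z_i$ of $w_i$ is an \emph{attachment} of the claw. A vertex is \emph{marked} if it is an attachment of some claw. By the girth condition, the attachments of a claw are pairwise at distance at least 3 in $H$. Lemma~\ref{lem:k4}(a) gives the following.

\begin{observation}\label{obs:claw}
If a coloring $\psi$ does not extend to an uncolored claw, then there is a 3-set $Q$ such that
\[
L(c)=Q\sqcup\psi(\{z_1,z_2,z_3\})\qquad\text{and}\qquad L(w_i)=Q\sqcup\psi(N_{z_i})\quad(i=1,2,3).
\]
\end{observation}

A \emph{chain} is a sequence $w_1,\dots,w_k$ of distinct 2-vertices outside claws such that $w_i$ and $w_{i+1}$ have a common neighbor $\ell_i$. Each $\ell_i$ is a leaf, and we let $p_i$ be its neighbor in $H$. The remaining neighbors $a$ of $w_1$ and $b$ of $w_k$ are the \emph{ends} of the chain. Lemma~\ref{lem:path} gives the following.

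\begin{observation}\label{obs:chain}
Suppose that an uncolored chain induces a path in $G^2$, and that a coloring $\psi$ does not extend to it. Then there are 3-sets $B_0,\dots,B_k$ with $L(w_i)=B_{i-1}\sqcup B_i$ for all $i$. Moreover $B_0=\psi(N_a)$, $B_k=\psi(N_b)$, and $\psi(\ell_i),\psi(p_i)\in B_i$ for $0<i<k$.
\end{observation}

The two configurations in the next lemma also appear in~\cite{LV}.

\begin{lemma}\label{lem:basic}
Every marked vertex has degree 2 in $H$, and every chain has at most three vertices.
\end{lemma}
\begin{proof}
Suppose that an attachment $z_1$ has a nonempty set $W$ of 2-neighbors other than $w_1$. Color everything except the claw, $z_1$ and $W$. By the girth condition $N_{z_2}$ is colored. So by Observation~\ref{obs:claw}, at most one color of $z_1$ can prevent an extension to the claw. As $z_1$ sees at most four colored vertices, we can avoid this color. Then we color $W$ greedily, and finally the claw.

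Now suppose that $w_1,\dots,w_4$ is a chain. Color everything except the $w_i$ and the $\ell_i$. If $a=b$, color the $\ell_i$ greedily. The $w_i$ then form a 4-cycle of $G^2$ with lists of size at least 2, which is colorable.

Assume $a\ne b$. We cannot have both $a=p_3$ and $b=p_1$, since this would create a 6-cycle. By symmetry $a\ne p_3$, so $N_a$ is colored. This determines the sets $B_i$ of Observation~\ref{obs:chain}, if they exist, and $B_2$ contains the color of $p_2$. The vertex $\ell_2$ has at least three available colors, so we can color it outside $B_2$. We color $\ell_1$ and $\ell_3$ greedily, and the coloring extends to the chain.
\end{proof}

\subsection{Pinned vertices}

A \emph{pair} consists of two adjacent marked vertices $y,y'$. Their claws are distinct, and no other attachment of either claw is adjacent to $y$ or $y'$. In Observation~\ref{obs:claw} for one of these claws, the colors outside the pair therefore determine $Q$, and then the colors of both $y$ and $y'$. Thus:

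\begin{observation}\label{obs:pair}
Given the colors of the other vertices, each claw of a pair excludes at most one coloring of the pair.
\end{observation}

A vertex $r$ is \emph{pinned} by a set $K$ in either of the following situations.
\begin{itemize}
\item[(i)] The vertex $r$ is marked, and $K$ is its claw.
\item[(ii)] There is a pair $y,y'$ and a path $ry'yr'$ in $H$, and $K$ consists of $y$, $y'$ and their claws. We then say that $r$ is \emph{next to a pair}.
\end{itemize}

\begin{lemma}\label{lem:pin}
Let $r$ be pinned by $K$, let $S$ be a set containing $r$ and disjoint from $K$, and let $\phi$ be a coloring that leaves $S\cup K$ uncolored. Assume the following.
\begin{itemize}
\item In case (i), the other two attachments are not in $S$, and one of them, $a$, satisfies $N_a\cap S=\emptyset$.
\item In case (ii), $r'\notin S$, and the marked vertices $a\notin K$ with $N_a\cap S\not\subseteq\{r\}$ are pairwise at distance at most 2 in $H$.
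\end{itemize}
Then there are a color $\alpha$ and a 2-set $B$ with this property: an extension $\psi$ of $\phi$ to $S$ extends to $K$ unless $\psi(r)=\alpha$ and the two neighbors of $r$ outside $K$ have the colors of $B$.
\end{lemma}
\begin{proof}
Suppose that $\psi$ does not extend, and let $B$ be the set of colors of those two neighbors. Call a quantity \emph{known} if it is determined by $\phi$. In case (i), Observation~\ref{obs:claw} shows in turn that $Q$, $\psi(r)$ and $B$ are known.

In case (ii), each of $y,y'$ has at least two available colors. By Observation~\ref{obs:pair}, the pair has only two colorings, one excluded by each claw. So $y$ and $y'$ have the same 2-set $D$ of available colors. Let $w$ and $w'$ be their 2-neighbors. We obtain
\[
L(w)=Q\sqcup D\sqcup\{\psi(r')\},\qquad L(w')=Q'\sqcup D\sqcup\{\psi(r)\},\qquad L(y')=D\sqcup\{\psi(r),\psi(r')\}\sqcup B,
\]
where $Q$ and $Q'$ belong to the claws of $y$ and $y'$ respectively. By hypothesis, each claw has an attachment $a\notin K$ with $N_a\cap S\subseteq\{r\}$.

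For the claw of $y'$, the girth gives $r\notin N_a$. Hence $Q'$ is known, and so is $D\cup\{\psi(r)\}$. For the claw of $y$, if $r\notin N_a$ then $Q$ and $D$ are known. If $r\in N_a$ then $\psi(r)\notin Q$, so $\psi(r)$ is the only element of $D\cup\{\psi(r)\}$ outside $L(w)\setminus\{\psi(r')\}$. In both cases $\psi(r)$ and $D$ are known, and hence so is $B$.
\end{proof}

We call $\alpha$ the \emph{bad color} of $r$.

\begin{lemma}\label{lem:small}
Let $r$ be next to a pair. Then
\begin{itemize}
\item[(a)] $r$ has no 2-neighbor, and in particular is not marked;
\item[(b)] $r$ is not next to a second pair;
\item[(c)] the other two neighbors of $r$ are not both marked.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K$ be the set pinning $r$. In each case we color $G-(S\cup K)$ and extend to $S$ so that $r$ avoids its bad color. Lemma~\ref{lem:pin} then finishes the coloring.

(a) Let $w$ be a 2-neighbor of $r$, and take $S=\{r,w\}$. The vertex $r$ sees at most four colored vertices, so it can avoid its bad color. Then $w$ sees at most five colored vertices.

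(b) Let $S$ consist of $r$, the second pair, and those of its claws that are not in $K$. By (a), the only marked vertices $a\notin K$ with $N_a\cap S\not\subseteq\{r\}$ are those of the second pair, so Lemma~\ref{lem:pin} applies. Color $r$ first. The two vertices of the second pair then have at least three and two available colors, which gives at least four colorings. By Observation~\ref{obs:pair}, one of them extends to the claws in $S$.

(c) Let $z_1,z_2$ be these neighbors. By (b), their other neighbors in $H$ are unmarked. Let $S$ consist of $r,z_1,z_2$ and the claws of $z_1,z_2$ that are not in $K$. For each such claw, Lemma~\ref{lem:pin}(i), applied with the set $\{r,z_1,z_2\}$, gives $z_i$ one bad color. Color $z_1,z_2,r$ in this order. They see at most 3, 4 and 4 colored vertices, so each can avoid its bad color. Then color the claws in $S$.
\end{proof}

\subsection{Elimination along a tree}\label{sec:elimination}

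The three lemmata of Section~\ref{sec:trees} share the following setting. We are given a set $U$ of 3-vertices. Let $M$ be the set of 2-vertices outside claws that have a neighbor in $U$. A set $K$, which will be colored last, consists of claws and at most one pair, and contains the claws of the marked vertices of $U$. By Lemmata~\ref{lem:basic} and~\ref{lem:small}(a), no vertex of $M$ sees a vertex of $K$. We fix a coloring $\phi$ of $G-(U\cup M\cup K)$.

\paragraph{The system.} There is a variable for each vertex of $U$, a conflict for any two of them that see each other, and a token on $v$ for each colored vertex that $v$ sees.

Each component of $G^2[M]$ is a chain $w_1,\dots,w_k$ with $k\le3$. The \emph{port} of an end $a$ of this chain is $\pi_a=\sum_{v\in N_a\cap U}x_v$. We add one constraint for each component.
\begin{itemize}
\item Suppose that one of the two ports is nonzero. If the coloring fails to extend to the chain, Observation~\ref{obs:chain} shows that $\Sigma B_0+(-1)^{k-1}\Sigma B_k$ is the alternating sum of the numbers $\Sigma L(w_i)$. So it suffices to impose a constraint
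\[
\pi_a+(-1)^{k-1}\pi_b\ne\lambda,
\]
which we call the \emph{link} of $a$ and of $b$. No variable cancels, since for $k=2$ the girth gives $N_a\cap N_b=\emptyset$.
\item Suppose that both ports are zero. Then some $\ell_i$ lies in $U$, and $B_i$ is determined by $\phi$. We impose the tie $(\ell_i,p_i;B_i)$ for one such $i$. If the sets $B_i$ cannot exist, any 3-set will do.
\end{itemize}
Every solution of this system extends to $M$. An end $a\in U$ has degree 2 in $H$, and in our applications $N_a\subseteq U$.

\paragraph{Bookkeeping.} The set $U$ will be spanned by a rooted tree. Let $v$ have parent $p$. The vertex $p$ and its two other neighbors account for at most three constraints on $v$. These are the conflict $vp$ and, for each other neighbor of $p$, a conflict, a token or the link of $p$. We call them, and whatever later replaces them, the \emph{upper} constraints of $v$. The other linear constraints on $v$ are \emph{lower}. If $v$ has a neighbor $w\in M$, the conflict or token that $v$ owes to the other neighbor of $w$ is a \emph{far} constraint.

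We treat children before parents. Once $v$ is treated, its proper descendants have been eliminated, and $v$ is in one of three states.
\begin{itemize}
\item \emph{Gone}: $v$ has been deleted, and $p$ has received at most one token from the branch of $v$.
\item \emph{Heavy}: the lower constraints of $v$ are three tokens, and $p$ has received at most one token from the branch.
\item \emph{Tied}: the lower constraints of $v$ are at most two tokens, there is a tie $(v,p;P)$, and $p$ has received no token from the branch.
\end{itemize}
A vertex with at most two lower constraints and no tie has load at most 5, so it can be deleted.

We begin by deleting all the leaves that are in no tie. The far constraints left on the other leaves are tokens, so these leaves are tied. Now let $v$ be a non-root vertex that either has two children, or is an end and has one child.

\medskip\noindent\textbf{Case 1:} \emph{$v$ has a gone child, or $v$ is an end whose link has been deleted.}
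Note that the link of an end is deleted together with its child. The remaining child, if any, has at most two upper constraints. If it is heavy, delete it. If it is tied, apply (T2), which gives $p$ a token. Now $v$ has at most two lower constraints, and we delete it.

\medskip\noindent\textbf{Case 2:} \emph{$v$ has a tied child $u$, and either a heavy child $s$ or a link.}
Apply (T2) to $u$, which gives $p$ a token. In the first situation, the lower constraints of $v$ are the conflict $vs$ and at most one token. Delete $v$, and then delete $s$, which has four tokens and the conflict $sp$. In the second situation, the lower constraints of $v$ are its link and its far constraint. Delete $v$.

\medskip\noindent\textbf{Case 3:} \emph{$v$ has two tied children $u_1,u_2$, with sets $P_1,P_2$.}
Apply (T2) to $u_1$, which gives tokens to $u_2$ and $p$. Then apply (T1) to $u_2$. Now $v$ is heavy, and we call it a \emph{fork}.

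\medskip\noindent\textbf{Case 4:} \emph{$v$ has a heavy child $s$, and either a second heavy child or a link.}
Merging a second heavy child produces a constraint $x_s+x_v+x_p\ne\lambda$, which we regard as a link of $v$ with a single port. So we may assume that $v$ has a link.
\begin{itemize}
\item Suppose that the link has a second nonzero port $\pi_b$. Merge $s$. The variables $x_v$ and $x_p$ cancel, and we get a constraint on $\pi_b$ alone, which becomes the link of $b$. Now $v$ has at most two lower constraints, and we delete it.
\item Otherwise, let $P$ consist of three colors allowed by the tokens of $s$. If $x_v\notin P$ or $x_p\notin P$, then two colors of $P$ remain for $s$, and the link forbids at most one. So we may replace $s$ and its constraints by the tie $(v,p;P)$. Any far constraint left on $v$ is a token. Indeed, a vertex of $U$ at the other side of the 2-neighbor of $v$ is either a leaf, deleted at the start, or the other end of the chain, deleted in the previous item. Hence $v$ is tied.
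\end{itemize}

We will need a second way of treating a fork.

\begin{observation}\label{obs:fork}
In Case 3 we may instead proceed as follows. If $P_1=P_2$, make $v$ heavy without giving $p$ a token. If $P_1\ne P_2$, give $p$ two tokens and delete $v$.
\end{observation}
\begin{proof}
If $P_1=P_2$, apply (T1) to both children with the same three tokens. Otherwise, choose $\alpha_i\in L(u_i)\setminus P_i$ satisfying the tokens of $u_i$. Forbid $\alpha_1,\alpha_2$ at $p$ and $P_1\cap P_2$ at $v$. Given a solution, we may assume $x_v\notin P_2$. Color $u_1$ with $\alpha_1$ if $x_v\in P_1$ and greedily otherwise, and then color $u_2$ greedily. So both children can be removed, and $v$ has at most two lower constraints.
\end{proof}

\subsection{Reducible trees}\label{sec:trees}

\begin{lemma}\label{lem:branch}
There is no set $U$ of at least two 3-vertices with the following properties.
\begin{itemize}
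\item The set $U$ induces a tree, and some vertex $r$ of degree 1 in this tree is pinned by a set $K_r$ disjoint from $U$.
\item Every other vertex of $U$ is unmarked and has all its $H$-neighbors in $U$, except possibly for one marked vertex $z$ that has degree 1 in the tree and is not adjacent to $r$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $U$ exists, and root it at $r$. Let $q$ be the child of $r$, and let $h'$ be the neighbor of $r$ outside $U\cup K_r$. It is a 3-vertex by Lemmata~\ref{lem:basic} and~\ref{lem:small}(a). If $z$ exists, let $h$ be its $H$-neighbor outside $U$, and call the path $z=v_0,v_1,\dots,v_k=r$ of the tree the \emph{spine}. Let $K$ be the union of $K_r$ and the claw of $z$. Take a coloring of $G-K$, and let $\phi$ be its restriction to $G-(U\cup M\cup K)$.

\medskip\noindent\emph{Step 1: the set $K$.}
We claim that, for suitable colors $\alpha,\beta,\alpha',\beta'$, it suffices to color $U\cup M$ so that
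\begin{equation}\label{eq:pins}
(x_r,x_q)\ne(\alpha',\beta')\qquad\text{and, if $z$ exists,}\qquad(x_z,x_{v_1})\ne(\alpha,\beta).
\end{equation}
The only 3-vertices outside $U\cup K$ with a neighbor in $U$ are $h$ and $h'$, and adjacent vertices are never attachments of the same claw. Suppose first that $r$ and $z$ are not attachments of the same claw. If the claw of $z$ is not in $K_r$, apply Lemma~\ref{lem:pin} to $z$ with $S=U\cup M$. Then apply it to $r$, with that claw added to $S$. In case (ii) of the lemma, the marked vertices to be checked are among $z$ and $h$. Since $h$ and $h'$ are colored, we obtain~\eqref{eq:pins}.

Suppose now that $r$ and $z$ are attachments of the same claw. The third attachment is neither $h$ nor $h'$, so $\phi$ determines the set $Q$ of Observation~\ref{obs:claw}. It therefore determines the sets $\{x_r,x_z\}$, $\{x_r,x_q\}$ and $\{x_z,x_{v_1}\}$ in any coloring that fails to extend. Let $\alpha=\alpha'$ be an element of the first set. Either $r$ or $z$ has this color, and~\eqref{eq:pins} follows again.

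\medskip\noindent\emph{Step 2: the smallest trees.}
If $U=\{r,q\}$ or $U=\{r,q,z\}$, then $U\cup M$ is a clique of size 4 in $G^2$. Each of its vertices has at least three available colors, and it was colored in our coloring of $G-K$. Lemma~\ref{lem:k4}(b) gives a coloring satisfying~\eqref{eq:pins}.

From now on we exclude these two cases. If $h=h'$, then this vertex has no neighbor in $M$, as otherwise we could apply the present step to $\{r,h,z\}$. Thus the port of an end outside $U$ is $0$, $x_r$ (for $h'$) or $x_z$ (for $h$), and different ends have different nonzero ports.

Call the at most three constraints that $r$ owes to $h'$ and its neighbors \emph{outer}, and do the same for $z$ and $h$. We enforce the first condition of~\eqref{eq:pins} by the token $x_q\ne\beta'$, counted as an upper constraint of $q$. Treat all non-root vertices that are not on the spine. If $z$ does not exist, go to Step 5.

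\medskip\noindent\emph{Step 3: the bottom of the spine.}
The vertex $z$ has three outer constraints, after adding tokens if necessary. At most one of them is not a token, namely the conflict $zr$ (if $h=h'$) or the link of $h$. The vertex $v_1$ has a token from $h$. It is either an end or has a child $s\ne z$.

\smallskip\noindent(a) \emph{Suppose that $z$ has load at most 5.} This happens if $s$ is gone, if the link of $v_1$ has been deleted, or if $v_1$ and $h$ have the same link, and we may assume that one of these holds. Add the token $x_{v_1}\ne\beta$ and delete $z$. Then $v_1$ is heavy and passes no token to $v_2$.

\smallskip\noindent(b) \emph{Suppose that $s$ is tied.} Apply (T2) to $s$ and add the token $x_z\ne\alpha$. Now $z$ has at most five tokens. Fix a value of $x_z$ that satisfies them, and substitute it in the other constraints. Then $v_1$ has two lower constraints, and we delete it. The vertex $v_2$ has received two tokens.

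If $v_2=r$, only $r$ is left, with at most five tokens, and we are done. Otherwise, the link of $v_2$, if any, was deleted with $v_1$. If $v_2$ has a tied child, apply (T2) to it and delete $v_2$. If not, delete its heavy child if it has one. Then $v_2$ has two tokens and at most one more lower constraint, and it passes no token to $v_3$.

\smallskip\noindent(c) \emph{Suppose that $s$ is heavy, or that $v_1$ has a link not shared with $h$.} After merging $s$, we may assume that $v_1$ has a link.

Suppose first that this link is $x_z+x_{v_1}+x_{v_2}\ne\lambda$ and that all outer constraints of $z$ are tokens. Let $\gamma,\delta\ne\alpha$ be two colors satisfying these tokens, and let $P$ be a 3-set containing $\gamma$, $\delta$ and $\lambda-\gamma-\delta$. If $x_{v_1}$ and $x_{v_2}$ are not both in $P$, then one of $\gamma,\delta$ is a valid color for $z$. So we replace $z$ and its constraints by the tie $(v_1,v_2;P)$, and $v_1$ is tied.

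Otherwise, add the token $x_{v_1}\ne\beta$ and merge $z$. The variables $x_{v_1}$ and $x_{v_2}$ from the link cancel those from the conflicts. The new constraint $\Psi$ is a signed sum of one port or of two different ports, where the conflict $zr$ contributes the port $x_r$. So $\Psi$ is not constant, and it becomes the link of the corresponding ends. The vertex $v_1$ has two tokens and at most one more lower constraint, and it passes no token to $v_2$.

\medskip\noindent\emph{Step 4: the rest of the spine.}
We continue upwards with Cases 1--4. Two points need checking.

First, the two ports of $\Psi$ may overlap, so that some variables cancel. Let $b$ be the first of its ends to be treated. The child of $b$ does not cancel, so Cases 1 and 4 apply unchanged. In Case 2, the variable $x_b$ cancels only if the other end $b'$ is the parent of $b$. Then (T2) turns $\Psi$ into a token on the parent of $b'$. We delete $b$ and $b'$ in turn. Since $b'$ has no other child, this is the only token that it passes on.

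Second, (b) and (c) may leave a vertex $v_i$, with $i\in\{1,2\}$, whose third lower constraint is not a token. It is then a far conflict with a spine vertex $v_j$, where $j\ge i+5$. At $v_{i+1}$, Cases 1 and 2 apply as if $v_i$ were heavy. In Case 4 we always merge $v_i$. The new constraint $\Theta$ involves $x_{v_j}$ and at most one port $\pi_b$. It is not constant, because no port equals $x_{v_j}$. It replaces the far constraint of $v_j$ and the link of $b$, and we delete $v_{i+1}$.

In all these cases $v_{i+1}$ is gone, so every later non-root spine vertex falls under Case 1. The only possible cancellation that matters is that of the child of $b$ in $\Theta$, which happens only if this child is $v_j$. But $v_j$ is an end with a gone child, so it passes no token to $b$. Hence $b$ has at most two lower constraints, including $\Theta$, and can still be deleted.

\medskip\noindent\emph{Step 5: the root.}
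If $q$ is gone, then $r$ has at most four tokens, and we are done. If $q$ is heavy, replace the token $x_q\ne\beta'$ by $x_r\ne\alpha'$. Then $q$ has load at most 5, and after deleting it $r$ has at most five tokens.

Suppose that $q$ is tied, with set $P$. If $q$ has at most one lower token, make the same replacement. Color $q$ outside $P$, avoiding its at most two tokens. Then at most five colors are forbidden for $r$.

So suppose that $q$ has two lower tokens. The heavy vertices created in Step 3 pass no token, and Step 2 has been excluded. Hence one of the two tokens comes from a child $s$ of $q$ that is a fork. Undo the treatment of $q$, and treat $s$ by Observation~\ref{obs:fork}. If $P_1=P_2$, then $q$ becomes tied with at most one lower token, which we have just handled. Otherwise $s$ is deleted and gives $q$ two tokens.
\begin{itemize}
\item If $z$ is not a child of $q$, then the link of $q$ was deleted with $s$, or the other child of $q$ can now be deleted. So $q$ is heavy, which we have also handled.
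\item If $z$ is a child of $q$, add the token $x_z\ne\alpha$. Then $r$, $z$ and $q$, in this order, can each be deleted with load at most 5.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:tree}
Every component of $H$ is the center of a claw or contains a cycle.
\end{lemma}
\begin{proof}
Let $U$ be the vertex set of a tree component with $|U|\ge2$. If it has a marked vertex, root it at a leaf and take a deepest marked vertex. This vertex and its descendants contradict Lemma~\ref{lem:branch}. So $U$ has no marked vertex, and we use Section~\ref{sec:elimination} with $K=\emptyset$.

If $U=\{u,v\}$, then each vertex has two tokens, and there are two ties $(u,v;P)$ and $(v,u;P')$. Color $v$ outside $P'$. If its color is in $P$, color $u$ outside $P$. Otherwise, color $u$ greedily.

If $|U|\ge3$, root the tree at a neighbor $r$ of a leaf and treat all other vertices. Suppose that $r$ has three tied children $u_1,u_2,u_3$, with sets $P_1,P_2,P_3$. At most four colors lie in two of these sets, so by symmetry we can color $r$ outside $P_2\cup P_3$. Color $u_1$ outside $P_1$ if the color of $r$ is in $P_1$, and greedily otherwise. Then color $u_2$ and $u_3$ greedily.

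In the remaining case, apply (T1) to one tied child if there is one, and then (T2) to a second one if there is one. As $r$ is adjacent to a leaf, some child has now been removed together with its constraints. So $r$ has no link, and its heavy children have load at most 5. After deleting them, $r$ has at most $3+2$ tokens.
\end{proof}

\begin{lemma}\label{lem:cycle}
There is no set $U$ of 3-vertices with the following properties.
\begin{itemize}
\item The set $U$ induces a connected graph with exactly one cycle $v_0v_1\dots v_k$, and $z=v_0$ is its only marked vertex.
\item No vertex of $U$ has an $H$-neighbor outside $U$, except that $r=v_k$ may be next to a pair disjoint from $U$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K$ consist of the claw of $z$ and, if $r$ is next to a pair, the set pinning $r$. By Lemma~\ref{lem:small}(a), no marked vertex outside $U\cup K$ has a neighbor in $U\cup K$, other than in a claw, so Lemma~\ref{lem:pin} applies. If the claw of $z$ is not a claw of the pair, forbid at $r$ the two colors of the set $B$ given for $z$. If there is a pair, also forbid the bad color of $r$. Any solution now extends to $K$.

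Remove the edge $zr$, root the resulting tree at $r$, and treat all vertices off the cycle. If $r$ has a tied child off the cycle, apply (T2) to it. Suppose that $r$ has a link with a single port. By the linear independence of the colors, this link fails only when $r,z,v_{k-1}$ receive one particular set of three colors. We replace it by a new heavy child of $r$ that is allowed only these colors and is in conflict with $r,z,v_{k-1}$.

The constraints on $z$ are its conflicts with $v_1,v_2,r,v_{k-1}$, at most one constraint from the third neighbor of $v_1$, and at most one from the third neighbor of $r$. If $z$ has load at most 5, delete it and treat $v_1$ as in Case 1. If $v_1$ has a tied child, apply Case 2 with $s=z$. In both cases the conflict $v_1r$ plays the role of the token received from $z$.

Otherwise we may assume, as in Case 4, that $v_1$ has a link, which is not that of $r$. Merge $z$. The constraints towards $v_1$ contribute $0$ or a signed port. The constraints towards $r$ contribute one of the following:
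\begin{itemize}
\item $x_r+x_{v_{k-1}}$, plus the variable of a heavy child of $r$ if there is one;
\item a different signed port, namely the second port of the link of $r$.
\end{itemize}
Each of these ports belongs to an end among $v_2,\dots,v_{k-1}$. The new constraint contains the child of the lowest such end, or $v_{k-1}$ if there is no such end. So it is not constant, and it is deleted together with that vertex. Now $v_1$ has at most two lower constraints, and we delete it.

In every case $v_1$ is gone, so $v_2,\dots,v_{k-1}$ are deleted by Case 1. A heavy child of $r$ can then be deleted. Finally $r$ has at most two tokens for the claw of $z$, one from $v_{k-1}$, and one from its third neighbor or the pair. So the system has a solution.
\end{proof}

The \emph{core} is the largest subgraph of $H$ with minimum degree at least 2. By Lemma~\ref{lem:tree}, every non-isolated vertex of $H$ outside the core lies in a tree hanging from the core. A \emph{branch vertex} has degree 3 in the core. A \emph{thread} is a path of the core, possibly closed, whose endpoints are branch vertices and whose inner vertices are not.

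\begin{lemma}\label{lem:threads}
Every marked vertex is an inner vertex of a thread. For each branch vertex, the threads starting with its three edges contain at most three marked vertices in total, where a closed thread is counted twice.
\end{lemma}
\begin{proof}
A deepest marked vertex of a hanging tree, with its descendants, would contradict Lemma~\ref{lem:branch}. So all marked vertices, and their $H$-neighbors, are in the core. A vertex next to a pair has no 2-neighbor by Lemma~\ref{lem:small}(a) and no hanging tree by Lemma~\ref{lem:branch}. Hence it is a branch vertex, and each pair forms the whole interior of a thread.

Consider two marked vertices that are consecutive along a thread, or along a component of the core that is a cycle. They must be adjacent, as otherwise Lemma~\ref{lem:branch} applies to the path between them with its hanging trees. So a thread contains at most one marked vertex unless its interior is a pair. A cycle component contains at most one marked vertex, and hence none by Lemma~\ref{lem:cycle}.

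Suppose that the total at a branch vertex $r$ is at least 4. Then $r$ is next to a pair. By Lemma~\ref{lem:small}(b), each of its other two edges starts a thread with exactly one marked vertex. By Lemma~\ref{lem:small}(c), one of these edges leads to an unmarked neighbor. Follow that thread from $r$ to its marked vertex $z$, and let $U$ be this path with its hanging trees. If $z$ is not adjacent to $r$, then $U$ contradicts Lemma~\ref{lem:branch}. Otherwise the thread is closed, and $U$ contradicts Lemma~\ref{lem:cycle}.
\end{proof}

\section{Discharging procedure}\label{sec:discharging}

\paragraph{Charge distribution:} Give each vertex $v$ the charge $\mu(v)=3d(v)-8$. Since $\mad(G)<\frac83$,
\begin{equation}\label{eq:total}
\sum_{v\in V(G)}\mu(v)=6|E(G)|-8|V(G)|<0.
\end{equation}

\subsection{First round: towards 2-vertices and hanging trees}
\begin{itemize}
\item[\textbf{R0}] Each 2-vertex receives 1 from each of its neighbors.
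\item[\textbf{R1}] Each vertex of a hanging tree receives 1 from its neighbor towards the core.
\end{itemize}
After \textbf{R0}, a 2-vertex has charge 0 and a 3-vertex $v$ has charge $d_H(v)-2$. A vertex $v$ of a hanging tree then receives 1 and gives $d_H(v)-1$, so it ends with 0. A core vertex is left with its degree in the core minus 2. Thus branch vertices have charge 1, centers of claws have charge $-2$, and all other vertices have charge 0.

\subsection{Second round: branch vertices to claws}
\begin{itemize}
\item[\textbf{R2}] For each marked vertex $z$, each of the two endpoints of its thread gives $\frac13$ to the center of the claw of $z$. The endpoint of a closed thread gives twice.
\end{itemize}
By Lemma~\ref{lem:threads}, a branch vertex gives at most $3\cdot\frac13=1$, and the center of a claw receives $3\cdot\frac23=2$. Every vertex now has non-negative charge. This contradicts~\eqref{eq:total} and proves Theorem~\ref{thm:main}.

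\section{Discussion on Theorem~\ref{thm:main}}\label{sec:discussion}

\begin{proof}[Proof of Corollary~\ref{cor}]
Consider a 2-connected subgraph with $n$ vertices and $m$ edges that is not a cycle. Each edge lies on two faces bounded by distinct cycles. By hypothesis their lengths $\ell,\ell'$ satisfy $\frac1\ell+\frac1{\ell'}\le\frac14$. So there are at most $m/4$ faces, and Euler's formula gives $m\le\frac43(n-1)$. The same bound holds for a single edge and for a cycle of length at least 7. Summing over blocks, it holds for every nonempty subgraph. Hence $\mad(G)<\frac83$, and Theorem~\ref{thm:main} applies.
\end{proof}

The girth hypothesis of Theorem~\ref{thm:main} cannot simply be dropped. Let $W$ be Wegner's graph, obtained from $K_4$ by subdividing the three edges at one vertex. It has seven vertices, diameter 2 and $\mad(W)=\frac{18}7$. So the extension of Theorem~\ref{thm:lv} to all subcubic graphs with $\mad<\frac83$ is false, while Theorem~\ref{thm:main} shows that it holds, even for lists, once the girth is at least 7.

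We do not know whether $W$ is the only obstruction. If it is, the constant $\frac83$ would be best possible in that statement: as noted in~\cite{LV}, the Petersen graph minus a vertex has $\mad=\frac83$ and needs seven colors. We also do not know whether $\frac83$ is best possible for graphs of girth at least 7.

The natural next statement is that all subcubic planar graphs of girth at least 7 are 2-distance 6-colorable. We have not proved this, and Corollary~\ref{cor} covers only the case where the 7-cycles avoid the edges of other short cycles. In general these graphs can have $\mad$ close to $\frac{14}5$, and $H$ need not have a tree component or even a leaf. Further reducible configurations would therefore be needed.

\end{document}
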